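# A short proof of Fujita's separation theorem on threefolds

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

This note deals with a weak form of the following problem.

(0.1) **Conjecture** (Fujita). *On a smooth polarized $n$-fold $(M,L)$ with canonical bundle $K$, the bundle $K+tL$ is spanned for $t\ge n+1$ and very ample for $t\ge n+2$.*

(0.2) The ground field is $\mathbb C$. We say that $|A|$ *separates* a finite set $X$ of points if the evaluation map $H^0(A)\to A|_X$ is surjective. The next three facts are recalled for comparison and will not be used.

(0.3) *Fact. The first half of (0.1) holds for $n=3$.*

See [**EL**] and [**F2**]. A proof for every $n$ appears in the recent preprint [**O**].

(0.4) *Fact. If $n=3$ and $t\ge6$, then $|K+tL|$ separates any two distinct points.*

Fujita [**F1**] deduces this from a numerical criterion for log terminal threefolds, [**F1**; (2.7)]. His proof of the criterion uses his approximation theorem for big line bundles [**F3**] and the index theorem. It then runs through several cases, according to the position of the critical divisors of two decompositions.

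(0.5) *Fact. In (0.4) it is enough that $t\ge5$.*

This is contained in Ghidelli–Lacini [**GL**; Theorem 5.2 and Table 1]. Following Helmke [**He**], they cut down minimal log canonical centers by induction, using bounds for the multiplicities of these centers. Han [**Ha**] refines those bounds. The theorem in [**GL**] concerns ample line bundles on smooth varieties, and does not include Fujita's numerical criterion.

(0.6) *Example.* For $(\mathbb P^3,\mathcal O(1))$, the system $|K+tL|$ separates $k$ collinear points only if $t\ge k+3$.

(0.7) We give a short proof of the criterion [**F1**; (2.7)] with exactly its original hypotheses. There are two simplifications.

First, neither the approximation theorem nor the index theorem is needed. Both are replaced by the inequality $h^0\le\deg+1$ on a curve; see (1.3).

Second, the cases merge into one. We join the auxiliary divisors by a broken line. Given a linear relation among the values of sections, we follow this line until every point in the relation is a non-log-terminal point. At that moment the vanishing theorem and a dimension count contradict the relation.

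The argument is the same for any number of points, so we prove the criterion for $k$ points; see (2.7). It has the following consequence.

(0.8) **Theorem.** *If $(M,L)$ is a smooth polarized threefold and $t\ge k+4$, then $|K+tL|$ separates any $k$ distinct points.*

The case $k=2$ is (0.4). By (0.6), the bound is within one of the best possible. It is weaker than that of [**GL**] for $k\le2$. It is stronger for $k\ge6$, since their theorem requires at least $t>k+k^{1/2}+k^{1/3}$.

Several ideas are borrowed. The auxiliary linear systems and the shape of the numerical conditions are Fujita's, and he interpolates between two divisors in his last case [**F1**; (2.6.6)]. The use of vanishing on a divisor fibered over a curve comes from [**EL**]. Waiting for the last of several points is a familiar device, as in [**AS**] and [**He**], and the general perturbation in (2.3) is the usual tie-breaking. The count (1.3) is of the classical kind used by Kollár and Matsusaka [**KM**].

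## §1. Preliminaries

(1.1) *Notation.* Varieties are irreducible and complete. Pull-backs of $\mathbb Q$-bundles are denoted by the same letters, and $\equiv$ is numerical equivalence. The round-down and the fractional part of a $\mathbb Q$-divisor $D$ are written $\lfloor D\rfloor$ and $\{D\}$. SNC stands for simple normal crossing.

(1.2) Apart from the theorems of Bertini and Hironaka, we use three standard results; see [**L**; 1.4.41, 2.2.7, 9.1.18]. Let $M$ be a smooth projective $n$-fold and $B$ a nef $\mathbb Q$-bundle on it.

a) (Riemann–Roch) $h^0(mB)=B^nm^n/n!+O(m^{n-1})$ for sufficiently divisible $m$.

b) (Kodaira's lemma) If $B^n>0$, then $B-\Xi$ is ample for some effective $\mathbb Q$-divisor $\Xi$.

c) (Kawamata–Viehweg) Let $\Delta$ be a $\mathbb Q$-divisor with SNC support and coefficients in $[0,1)$. If $G$ is a line bundle and $G-K_M-\Delta$ is ample, then $H^1(M,G)=0$.

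(1.3) **Lemma.** *Let $H$ be an ample $\mathbb Q$-bundle on a smooth projective threefold, and let $\mu>0$. For every positive integer $m$ and every line bundle $G$ with $GH^2\le m\mu H^3$, we have*
$$h^0(G)\le \mu^3H^3\,\frac{m^3}{6}+O(m^2),$$
*where the implied constant depends only on $H$ and $\mu$.*

*Proof.* The statement is unchanged on replacing $(H,\mu)$ by $(lH,\mu/l)$, so let $H$ be very ample. Two general members of $|H|$ meet in a smooth irreducible curve $C$, whose ideal $I$ satisfies $I^i/I^{i+1}\cong\mathcal O_C(-iH)^{\oplus(i+1)}$. The degree of $G-iH$ on $C$ is at most $(m\mu-i)H^3$. Filtering $H^0(G)$ by the order of vanishing along $C$, we get
$$h^0(G)\le\sum_{i\ge0}(i+1)\,h^0(C,G-iH)\le\sum_{0\le i\le m\mu}(i+1)\bigl((m\mu-i)H^3+1\bigr).$$
The last sum is $\mu^3H^3m^3/6+O(m^2)$. ∎

## §2. Main Result

(2.1) Let $V$ be a normal threefold with log terminal singularities and canonical $\mathbb Q$-bundle $K$. Let $X=\{x_1,\dots,x_k\}$ be a set of $k$ smooth points of $V$. Let $A$ be a line bundle such that $B=A-K$ is nef. Assume that there are positive numbers $d_1,d_2,d_3$ with

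1) $BC\ge d_1$ for every irreducible curve $C$ meeting $X$,

2) $B^2S\ge d_2$ for every irreducible surface $S$ meeting $X$,

3) $B^3\ge d_3$.

Put $q_j=1-(k+1-j)/d_1$, and assume for $j=1,\dots,k$ that
$$d_3q_j^3-27j>d_3\,(q_j-d_2/d_3)^3>0.\tag{N$_j$}$$

These inequalities are strict. So we can fix positive rational numbers $\eta$ and $s_j\le q_j-\eta$ such that (N$_j$) still holds with $s_j$ in place of $q_j$.

(2.2) *Claim. For each $j$ there is an effective $\mathbb Q$-divisor $D_j\sim_{\mathbb Q}s_jB$ which has multiplicity $\ge3$ at $x_1,\dots,x_j$, and in which every surface meeting $X$ has coefficient $<1$.*

*Proof.* Write $s=s_j$, $d=B^3$ and $u=s-d_2/d$. We have $d(s^3-u^3)=d_2(s^2+su+u^2)$, and $u\ge s-d_2/d_3>0$. Hence the choice of $s$ gives
$$ds^3-27j>du^3.$$

Take a projective resolution $V'\to V$ and an ample bundle $H_0$ on $V'$. For rational $\delta>0$ set
$$H=B+\delta H_0,\qquad \mu=(sBH^2-d_2)/H^3.$$
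As $\delta\to0$ we have $H^3\to d$ and $\mu\to u$. Fix $\delta$ so that $ds^3-27j>\mu^3H^3>0$.

For large and divisible $m$, let $\Lambda\subset H^0(V,msB)$ consist of the sections vanishing to order $\ge3m$ at $x_1,\dots,x_j$. Each point imposes at most $\binom{3m+2}{3}$ conditions, so (1.2.a) gives
$$\dim\Lambda\ge(ds^3-27j)\,\frac{m^3}{6}+O(m^2).$$
Let $S'\subset V'$ be the proper transform of a surface $S$ meeting $X$. Then $H^2S'\ge B^2S\ge d_2$, so $(sB-S')H^2\le\mu H^3$. By (1.3),
$$h^0\bigl(V',m(sB-S')\bigr)\le\mu^3H^3\,\frac{m^3}{6}+O(m^2),$$
uniformly in $S$.

Thus we can fix $m\ge2$ so that $\Lambda\ne0$ and every such $S$ has coefficient $<m$ in the fixed part of $\Lambda$. By Bertini's theorem, the moving part of a general member is reduced and has no component in common with the fixed part. Divide this member by $m$ to obtain $D_j$. ∎

(2.3) Put $D_0=0$. Define $D(\lambda)$ for $0\le\lambda\le k$ by $D(j)=D_j$ and by linear interpolation on each interval $[j-1,j]$.

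Take a resolution $\pi:M\to V$, with $M$ projective, which factors through the blow-up of $X$. We may assume that there is an SNC divisor $\sum F_i$ containing the exceptional divisors, the supports of all $\pi^*D_j$, and the support of an effective $\mathbb Q$-divisor $\Xi_0$ with $B-\Xi_0$ ample. To arrange this, apply (1.2.b) on a first model and then blow up smooth centers. Each blow-up keeps ampleness once a small multiple of its exceptional divisor is added to the pull-back of $\Xi_0$.

Since $B$ is nef, $\eta B-\epsilon\,\Xi_0$ is ample for rational $0<\epsilon\le\eta$. Ampleness is an open condition, so we can choose $\Xi=\sum\epsilon_iF_i$, with small general positive rational coefficients, such that $\eta B-\Xi$ is ample. Let $R=K_M-\pi^*K$ be the exceptional discrepancy divisor, and set
$$\Theta(\lambda)=\pi^*D(\lambda)-R+\Xi=\sum\theta_i(\lambda)F_i .$$
The coefficients have the following properties.

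a) $\theta_i(0)<1$ for all $i$.

b) If $F_i$ is not exceptional, then $\theta_i(\lambda)\ge0$. If moreover $\pi(F_i)$ meets $X$, then $\theta_i(\lambda)<1$.

c) If $\lambda\ge j$, then some $F_i$ with $\pi(F_i)=\{x_j\}$ has $\theta_i(\lambda)>1$.

d) For each $\lambda$, at most one $\theta_i(\lambda)$ equals $1$.

As $\Xi$ is small, a) follows from log terminality and b) from (2.2). For c), take the divisor obtained by blowing up $x_j$; its coefficient is at least $3-2+\epsilon_i$. For d), suppose that $\theta_i(\lambda)=\theta_{i'}(\lambda)=1$ with $i\ne i'$ and $\lambda\in[j-1,j]$. Then $(\epsilon_i,\epsilon_{i'})$ lies on a line depending only on $i,i',j$. A general $\Xi$ avoids these finitely many conditions.

(2.4) Suppose that $|A|$ does not separate $X$. After trivializing $A|_X$, we find a nonempty set $Y\subset X$ and constants $c_y\ne0$ such that
$$\sum_{y\in Y}c_y\,\varphi(y)=0\qquad\text{for all }\varphi\in H^0(V,A).\tag{$*$}$$

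Consider those $\lambda$ for which every point of $Y$ lies on some $\pi(F_i)$ with $\theta_i(\lambda)\ge1$. They form a finite union of closed intervals with rational end points. This set contains $k$ by c), and does not contain $0$ by a). Let $\tau$ be its least element, and put $\Theta=\Theta(\tau)$ and $j=\lceil\tau\rceil$.

Let $Y_0$ be the set of points of $Y$ lying on no $\pi(F_i)$ with $\theta_i(\tau)>1$. It is nonempty by the minimality of $\tau$. By d), exactly one component $W$ of $\Theta$ has coefficient $1$, and $Y_0\subset\pi(W)$. By b), $W$ is exceptional, so $\dim\pi(W)\le1$. Write
$$\lfloor\Theta\rfloor=W+P-N,$$
where $P,N$ are effective and no two of $W,P,N$ have a common component. Then $N$ is exceptional by b), and $Y\cap\pi(P)=Y\setminus Y_0$.

By c), none of $x_1,\dots,x_{j-1}$ belongs to $Y_0$. Hence $\#Y_0\le k+1-j=(1-q_j)d_1$. Also $D(\tau)\equiv sB$ with $s\le q_j-\eta$. Putting $\beta=1-\eta-s$, we obtain
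$$A-K_M-\Theta\equiv(\eta B-\Xi)+\beta B,\qquad \beta d_1\ge\#Y_0.\tag{$**$}$$

(2.5) Set $G=A-P+N$ and $U=H^0(M,G)$. Since $N$ is exceptional and $V$ is normal, $U$ is a subspace of $H^0(M,A+N)=H^0(V,A)$. Its members vanish on $\pi(P)$, hence on $Y\setminus Y_0$.

Let $Z$ be the normalization of $\pi(W)$, and let $g:W\to Z$ be the induced map. The sheaf $\mathcal E=g_*(G|_W)$ is torsion free, hence locally free. Choose a point $z_y\in Z$ over each $y\in Y_0$, and let $\Gamma$ be the reduced set of these points. We claim that both maps
$$U\longrightarrow H^0(W,G)=H^0(Z,\mathcal E)\longrightarrow\mathcal E|_\Gamma$$
are surjective.

The class $(G-W)-K_M-\{\Theta\}=A-K_M-\Theta$ is ample by $(**)$. So $H^1(M,G-W)=0$ by (1.2.c), and the first map is surjective.

If $Z$ is a point, the second map is the identity. If $Z$ is a curve, adjunction and $(**)$ give
$$(G|_W-g^*\Gamma)-K_W-\{\Theta\}|_W\equiv(\eta B-\Xi)|_W+g^*(\beta B-\Gamma).$$
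This class is ample, because $\deg_Z(\beta B-\Gamma)\ge\beta d_1-\#Y_0\ge0$. As $\sum F_i$ is SNC and $W$ does not occur in $\{\Theta\}$, we may apply (1.2.c) on $W$. The Leray spectral sequence then gives
$$H^1\bigl(Z,\mathcal E(-\Gamma)\bigr)\subset H^1(W,G|_W-g^*\Gamma)=0,$$
and the second map is surjective.

(2.6) Let $y\in Y_0$, and let $e$ generate $A$ on a neighborhood of $y$ disjoint from $\pi(P)$. Over this neighborhood, $e$ defines a section of $G$ with zero divisor $N$. Since $W\not\subset N$, its restriction to $W$ is a nonzero section $\sigma$ of $\mathcal E$ near $z_y$. In particular $\mathcal E$ has positive rank.

If $\varphi\in U$ is written as $fe$ near $y$, then its image in $\mathcal E$ is $f\sigma$. This vanishes at $z_y$ whenever $\varphi(y)=0$. Thus the surjection $U\to\mathcal E|_\Gamma$ kills the kernel of the evaluation map $U\to A|_{Y_0}$. It follows that the evaluation map has rank at least $\dim\mathcal E|_\Gamma\ge\#Y_0$, so it is surjective.

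Hence some $\varphi\in U$ is nonzero at exactly one point of $Y_0$. It also vanishes on $Y\setminus Y_0$, which contradicts $(*)$.

(2.7) We have proved the following result.

**Theorem.** *Let $V$, $X$, $A$ be as in (2.1), with $B=A-K$ nef and satisfying 1), 2), 3). If (N$_1$), …, (N$_k$) hold, then $|A|$ separates $X$.*

For $k=2$, multiplying (N$_2$) and (N$_1$) by $d_1^3d_3^2$ turns them into
$$d_3^2\bigl(d_3(d_1-1)^3-54d_1^3\bigr)>\bigl(d_3(d_1-1)-d_1d_2\bigr)^3>0,$$
$$d_3^2\bigl(d_3(d_1-2)^3-27d_1^3\bigr)>\bigl(d_3(d_1-2)-d_1d_2\bigr)^3>0.$$
These are Fujita's conditions NA1) and NA2), so the case $k=2$ is [**F1**; (2.7)].

(2.8) *Remark.* Let $(V,\Delta)$ be a Kawamata log terminal pair with $X\cap\operatorname{Supp}\Delta=\emptyset$. The proof applies with $K+\Delta$ in place of $K$, once the proper transform of $\Delta$ is included in $\sum F_i$, because (2.3.a–d) and $(**)$ still hold. A log version is stated without proof in [**F1**; (2.8)]. We make no claim about boundaries passing through the points.

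(2.9) **Corollary.** *Theorem (0.8) holds. In particular, on a smooth polarized threefold, $|K+tL|$ separates any two distinct points for every $t\ge6$.*

*Proof.* Apply (2.7) with $B=tL$ and $d_i=(k+4)^i$. Then $q_j=(j+3)/(k+4)$, and (N$_j$) reads
$$(j+3)^3-27j>(j+2)^3>0.$$
The first two expressions differ by $3(j-2)^2+7$, which is positive. ∎

## References

[**AS**] U. Angehrn and Y.-T. Siu, Effective freeness and point separation for adjoint bundles, Invent. Math. 122 (1995), 291–308.

[**EL**] L. Ein and R. Lazarsfeld, Global generation of pluricanonical and adjoint linear series on smooth projective threefolds, J. Amer. Math. Soc. 6 (1993), 875–903.

[**F1**] T. Fujita, Towards a separation theorem of points by adjoint linear systems on polarized threefolds, arXiv:alg-geom/9411001.

[**F2**] T. Fujita, Remarks on Ein-Lazarsfeld criterion of spannedness of adjoint bundles of polarized threefolds, arXiv:alg-geom/9311013.

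[**F3**] T. Fujita, Approximating Zariski decomposition of big line bundles, Kodai Math. J. 17 (1994), 1–3.

[**GL**] L. Ghidelli and J. Lacini, Logarithmic bounds on Fujita's conjecture, arXiv:2107.11705.

[**Ha**] J. Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

[**He**] S. Helmke, On Fujita's conjecture, Duke Math. J. 88 (1997), 201–216.

[**KM**] J. Kollár and T. Matsusaka, Riemann–Roch type inequalities, Amer. J. Math. 105 (1983), 229–252.

[**L**] R. Lazarsfeld, Positivity in Algebraic Geometry I, II, Springer, 2004.

[**O**] OpenAI, Fujita's freeness conjecture, preprint, September 2026, github.com/openai/math.
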